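\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{leftmargin=*,label=\upshape{(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\smod}{\underline{mod}}
\DeclareMathOperator{\sMod}{\underline{Mod}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\Db}{\mathbf{D}^{\mathrm b}}
\newcommand{\Dsg}{\mathbf{D}_{\mathrm{sg}}}
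\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\pos}[1]{\langle #1\rangle}

\begin{document}
\title{The singularity category of a monomial algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite-dimensional monomial algebra. We identify its singularity category with the stable module category of an explicit convolution algebra on infinite paths, and we compute its morphism spaces. Every Hom-finite subquotient of the singularity category, and every layer of its filtration by complexity, is the stable category of a selfinjective Nakayama algebra. The singularity categories of $A$ and of its opposite algebra are dual if and only if they are Hom-finite; in this case both are read off from the resolution quivers of the primitive cycles.
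\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be a finite-dimensional algebra over a field $k$. Its \emph{singularity category} $\Dsg(A)$ is the Verdier quotient of $\Db(\fmod A)$ by the perfect complexes \cite{Buc,Orl}. For a connected Nakayama algebra $A$ of infinite global dimension, Shen \cite{Shen} uses the resolution quiver of \cite{Gus,Rin} to construct a Frobenius abelian category whose stable category is $\Dsg(A)$. This abelian category is the module category of a selfinjective Nakayama algebra; see also \cite{CYe}. He deduces that $\Dsg(A)$ and $\Dsg(A^\op)$ are dual.

We extend these results to all monomial algebras. Explicit descriptions of $\Dsg(A)$ are known for monomial algebras which have radical square zero \cite{Chen11b,Smi}, are gentle \cite{Kal}, are quadratic \cite{Chen18}, or are Gorenstein \cite{CSZ,LZ,HU}. In other directions, Xing \cite{Xing} extends Shen's theorem to higher Nakayama algebras, and Chen and Wang \cite{CW} show that the singularity category of any artinian ring is the stable module category of the zeroth component of a Leavitt ring. Our starting point is a variant of their construction.

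Let $A=kQ/I$ be a monomial algebra, and let $w=a_1a_2\cdots$ be an infinite path in $Q$. For $i\geq0$, let $f_w(i)$ be the least $j$ with $a_{i+1}\cdots a_j\in I$. Formally inverting $f_w$ turns $\N$ into an ordered set $\Lambda_w\simeq\Z$. We write $\pos{i}$ for the image of $i$, and $\gamma$ for the translation induced by $f_w$. The \emph{graph groupoid} $G$ consists of the triples $g=(qz,|q|-|p|,pz)$, where $p,q$ are finite paths and $z$ is an infinite path. Such a triple induces an isomorphism $g\colon\Lambda_{pz}\to\Lambda_{qz}$. For a locally closed set $Z\subseteq G$, denote by $C(Z)$ the space of locally constant functions $Z\to k$ with compact support. Finally, a \emph{monomial module} $M$, for example a right ideal of $A$ generated by a path, determines an interval $[x_M(w),y_M(w))$ of $\Lambda_w$ for each $w$ in a compact open set of infinite paths. The precise definitions are in Section~4.

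\begin{thm}\label{thm1}
Let $A$ be a monomial algebra.
\begin{enumerate}
\item Let $B$ be the convolution algebra $C(\{g\in G\mid \pos0\leq g\pos0<\gamma\pos0\})$. The finitely presented $B$-modules form a Frobenius abelian category, and its stable category is triangle equivalent to $\Dsg(A)$.
\item Every object of $\Dsg(A)$ is a shift of a finite direct sum of monomial modules. For monomial modules $M$ and $N$ we have
\[\Hom_{\Dsg(A)}(M,N)\simeq C(\{g\in G\mid x_N\leq gx_M<y_N\leq gy_M<\gamma x_N\}),\]
and composition is given by convolution.
\end{enumerate}
\end{thm}

If $Q$ is an oriented cycle, then $\fmod B$ is equivalent to Shen's category; see Example~\ref{exm:shen}. In general $\Dsg(A)$ is not Hom-finite. The next result shows that Shen's description nevertheless holds for all its Hom-finite parts. Let $\KK_0=0$, and for $d\geq1$ let $\KK_d\subseteq\Dsg(A)$ be the thick subcategory of objects whose $n$-th Betti number is $O(n^{d-1})$. Nakayama algebras are not assumed to be connected.

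\begin{thm}\label{thm2}
Let $A$ be a monomial algebra.
\begin{enumerate}
\item Let $\UU\subseteq\VV$ be thick subcategories of $\Dsg(A)$. If $\VV/\UU$ is Hom-finite or Krull--Schmidt, then it is triangle equivalent to the stable module category of a selfinjective Nakayama algebra.
\item The same conclusion holds for $\KK_d/\KK_{d-1}$, for every $d\geq1$.
\item The chain $\KK_0\subseteq\KK_1\subseteq\cdots$ stabilizes at some $\KK_r$. The quotient $\Dsg(A)/\KK_r$ has no indecomposable objects. It vanishes if and only if the Betti numbers of the simple modules are bounded by a polynomial.
\end{enumerate}
\end{thm}

The stable category of Gorenstein projective modules is a Hom-finite thick subcategory of $\Dsg(A)$. For this subcategory, (1) is a theorem of Honma and Usui \cite{HU}, who also determine the Nakayama algebra.

Denote by $A_{t,m}$ the path algebra of the oriented cycle with $t$ vertices, modulo the paths of length $m$. A \emph{primitive cycle} in $Q$ is a closed path $c$ of positive length which is not a proper power; we consider it up to rotation. The map $f_w$ for $w=ccc\cdots$ induces a map on $\Z/|c|\Z$, whose graph we call the \emph{resolution quiver} of $c$. Let $t(c)$ be the number of its vertices lying on cycles, and let $m(c)$ be the length of the translation $\gamma$ of $\Lambda_w$.

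\begin{thm}\label{thm3}
The following are equivalent for a monomial algebra $A$.
\begin{enumerate}
\item $\Dsg(A)$ is Hom-finite.
\item $\Dsg(A)$ is Krull--Schmidt.
\item The simple $A$-modules have bounded Betti numbers.
\item $\Dsg(A)$ is triangle equivalent to the stable module category of a selfinjective Nakayama algebra.
\item There is a triangle duality between $\Dsg(A)$ and $\Dsg(A^\op)$.
\end{enumerate}
In this case only finitely many primitive cycles $c$ satisfy $m(c)\geq2$, and
\[\Dsg(A)\simeq\prod_{m(c)\geq2}\smod A_{t(c),m(c)}.\]
\end{thm}

Thus Hom-finiteness is the exact range of validity of Shen's equivalence and duality among monomial algebras. For radical square zero algebras and for quadratic monomial algebras, criteria for Hom-finiteness are given in \cite{Chen11b,Chen18}.

Section~2 contains facts on syzygies and on selfinjective Nakayama algebras. The Frobenius category is constructed in Section~3. Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3} are proved in Sections~4, 5 and~6, respectively.

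All categories and functors are $k$-linear. Unlike \cite{Shen}, which allows artin algebras, we consider only algebras given by quivers over a field. Modules are right modules, and paths are composed from left to right. We write $\fmod$ for finitely presented modules and $\Mod$ for all modules; underlining denotes the stable category.

\section{Preliminaries}
Let $A$ be a finite-dimensional algebra. We view finitely generated modules as objects of $\Dsg(A)$, and denote the syzygy of $M$ by $\Omega M$.

\begin{lem}[{\cite[Lemmas 2.1 and 2.2]{Chen11b}, \cite[Exemple 2.3]{KV}}]\label{lem:sg}
We have $\Omega M\simeq M[-1]$ in $\Dsg(A)$. For each object $X$ and all large $n$, the object $X[-n]$ is isomorphic to a module. For modules $M$ and $N$, the canonical map
\[\varinjlim_n\sHom_A(\Omega^nM,\Omega^nN)\longrightarrow\Hom_{\Dsg(A)}(M,N)\]
is bijective.
\end{lem}

In particular, $M\simeq N$ in $\Dsg(A)$ if and only if $\Omega^nM$ and $\Omega^nN$ agree up to projective summands for large $n$.

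The \emph{Betti numbers} of a complex $X$ are $b_n(X)=\dim\Hom_{\Db(\fmod A)}(X,(A/\operatorname{rad}A)[n])$. For large $n$ they depend only on the isomorphism class of $X$ in $\Dsg(A)$. By the long exact sequence, the subcategories $\KK_d$ are thick.

Let $\UU$ be a thick subcategory of $\Dsg(A)$. Denote by $\nu_n^\UU(M)$ the number of indecomposable summands of $\Omega^nM$ outside $\UU$, counted with multiplicity. This number is nondecreasing in $n$, since a module lies in $\UU$ if and only if its syzygy does.

Let $Q$ be a finite quiver, $H=kQ$, and $J$ the arrow ideal. Let $A=H/I$ with $J^\ell\subseteq I\subseteq J^2$ for some $\ell$. The algebra $A$ is \emph{monomial} if $I$ is generated by paths. In this case a \emph{path module} is a module $pA$, where $p$ is a path not in $I$. There are finitely many path modules, and they are indecomposable. The syzygy of a path module is a direct sum of path modules. By \cite[Theorem~I]{ZH}, so is the second syzygy of any module. Hence
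\begin{equation}\label{eq:path}
\text{for $X\in\Dsg(A)$ and large $n$, the object $X[-n]$ is a direct sum of path modules.}
\end{equation}
The following argument with syzygy quivers is standard; compare \cite{How}.

\begin{lem}\label{lem:growth}
Let $A$ be monomial, and let $M$ be a path module such that $\nu_n^\UU(M)$ is unbounded. Then some $\Omega^jM$ has a path module $L$ as a summand such that $\Omega^rL\simeq L\oplus L'$ with $r\geq1$ and $L'\notin\UU$.
\end{lem}

\begin{proof}
Form the finite quiver whose vertices are the isomorphism classes of path modules outside $\UU$, with one arrow $L_1\to L_2$ for each occurrence of $L_2$ as a summand of $\Omega L_1$. It has no sinks, and $\nu_n^\UU(M)$ counts the paths of length $n$ starting at $M$. Since this number is unbounded, some vertex $L$ reachable from $M$ lies on an oriented cycle and is the start of at least two arrows. Take for $r$ the length of this cycle.
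\end{proof}

Next we fix notation for selfinjective Nakayama algebras; see \cite[IV.3 and VI.2]{ARS} for their modules. Let $\Lambda$ be an ordered set isomorphic to $\Z$, and let $\gamma$ and $\rho$ be its translations by positive integers $m$ and $t$. Put $A_\Lambda=A_{t,m}$. An $A_\Lambda$-module is the same as a representation $(Y_x)_{x\in\Lambda}$ of the ordered set $\Lambda$ such that all maps $Y_x\to Y_{\gamma x}$ vanish, together with compatible isomorphisms $Y_x\simeq Y_{\rho x}$.

For $x\leq y\leq\gamma x$, let $E[x,y)$ be the direct sum of the interval representations supported on $[\tau x,\tau y)$, where $\tau$ runs over the powers of $\rho$. As an $A_\Lambda$-module it is uniserial with top at $x$. It vanishes in the stable category exactly when $y\in\{x,\gamma x\}$, and its syzygy is $E[y,\gamma x)$ up to projectives. Two such nonzero modules are isomorphic if and only if their intervals differ by a power of $\rho$.

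If $x'\leq\tau x$ and $y'\leq\tau y$, there is a canonical map $\varepsilon_\tau\colon E[x,y)\to E[x',y')$, which is the identity on the overlap of $[\tau x,\tau y)$ and $[x',y')$. The maps $\varepsilon_\tau$ with
\begin{equation}\label{eq:basis}
x'\leq\tau x<y'\leq\tau y<\gamma x'
\end{equation}
form a basis of the stable Hom space, and the other $\varepsilon_\tau$ are stably zero. For $x\leq x'\leq y\leq y'\leq\gamma x$ there is an exact sequence
\begin{equation}\label{eq:ses}
0\to E[x',y')\to E[x,y')\oplus E[x',y)\to E[x,y)\to0.
\end{equation}

The next lemma rests on the known relation between thick subcategories and noncrossing partitions; compare \cite{Koh}.

\begin{lem}\label{lem:nak}
Let $\UU\subseteq\VV$ be thick subcategories of $\smod A_\Lambda$. Then $\VV/\UU$ is triangle equivalent to the stable module category of a selfinjective Nakayama algebra.
\end{lem}

\begin{proof}
Since there are finitely many indecomposables, each object of $\VV$ has a minimal right $\UU$-approximation. Its cone lies in $\UU^\perp$ by Wakamatsu's lemma \cite[Lemma~2.1]{Jor}. So $\VV/\UU$ is equivalent to the thick subcategory $\VV\cap\UU^\perp$, and we may assume that $\UU=0$.

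Write $x\sim y$ if $E[x,\bar y)\in\VV$, where $\bar y$ is the element of $[x,\gamma x)$ in the $\gamma$-orbit of $y$. Since $\VV$ is closed under $\Omega^{\pm1}$, this relation is symmetric and depends only on the $\gamma$-orbits. It is reflexive and $\rho$-invariant, and it is transitive by \eqref{eq:ses} with $x'=y$. Moreover, \eqref{eq:ses} shows that
\begin{equation}\label{eq:nc}
x<x'<y<y'<\gamma x,\quad x\sim y,\quad x'\sim y'\quad\Longrightarrow\quad x\sim x'.
\end{equation}

Each equivalence class $K$ is an ordered set isomorphic to $\Z$. It carries two translations, namely $\gamma$ and the least positive power of $\rho$ which stabilizes $K$. Restriction of representations to $K$ is an exact functor $\fmod A_\Lambda\to\fmod A_K$ which preserves projectives. Choosing one $K$ in each $\rho$-orbit of classes, we obtain a triangle functor $\VV\to\prod_K\smod A_K$.

An indecomposable object of $\VV$ has the form $E[x,y)$ with $x,y$ in a unique chosen class $K$. By \eqref{eq:nc}, any class $K'\neq K$ meets $[x,y)$ either in the empty set or in all of $K'\cap[x,\gamma x)$. So the functor sends $E[x,y)$ to the $A_K$-module given by the interval $K\cap[x,y)$. In particular, it is dense. If $E[x,y)$ and $E[x',y')$ lie in $\VV$ and \eqref{eq:basis} holds, then $x'\sim\tau x$ by \eqref{eq:nc}. Hence $x$ and $x'$ belong to the same chosen class $K$, and $\tau$ stabilizes $K$. Therefore the functor matches the bases \eqref{eq:basis}, and it is fully faithful.
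\end{proof}

\section{A Frobenius category}
In this section $A=H/I$ need not be monomial. We follow the construction of Chen and Wang \cite{CW}, but replace their bimodule of noncommutative $1$-forms by $I/I^2$. This bimodule comes from the resolution by relations of \cite{Gru,BK}.

Since $H$ is hereditary, $I$ is a finitely generated projective $H$-module on each side. Hence
\[\Gamma=-\otimes_HI=-\otimes_AI/I^2\]
is an exact endofunctor of $\fmod A$ which preserves projectives. If $U'\subseteq U$ are finitely generated right ideals of $H$ with $UI\subseteq U'$, then $\Gamma(U/U')=UI/U'I$.

Put $P_0(M)=M\otimes_{kQ_0}A$ and $P_1(M)=M\otimes_{kQ_0}kQ_1\otimes_{kQ_0}A$. These are exact functors with projective values. We apply $-\otimes_HA$ to the standard resolution of $M$ over $H$, and use $\Tor_1^H(M,A)=M\otimes_HI$. This gives a natural exact sequence
\begin{equation}\label{eq:gamma}
0\to\Gamma M\to P_1(M)\to P_0(M)\to M\to0.
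\end{equation}
So $\Gamma$ induces $\Omega^2$ on $\smod A$, and there is a natural isomorphism $\theta_M\colon M\simeq\Gamma M[2]$ in $\Dsg(A)$. Since \eqref{eq:gamma} consists of exact functors, $\theta$ commutes with the connecting morphisms of short exact sequences.

Let $\FF$ be the category whose objects are the pairs $(M,n)$ with $M\in\fmod A$ and $n\in\Z$, and in which
\[\Hom_\FF((M,n),(N,n'))=\varinjlim_j\Hom_A(\Gamma^{j-n}M,\Gamma^{j-n'}N).\]
We have $(M,n)\simeq(\Gamma M,n+1)$. As $\Gamma$ is exact, $\FF$ is abelian and the functors $M\mapsto(M,n)$ are exact. Every morphism and every short exact sequence of $\FF$ comes, up to isomorphism, from one of these functors; see \cite[Section~3]{CW}.

\begin{prop}\label{prop:frob}
The category $\FF$ is Frobenius, and $\FF\simeq\fmod\End_\FF(A,0)$. The assignment $(M,n)\mapsto M[2n]$ induces a triangle equivalence $\underline\FF\simeq\Dsg(A)$.
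\end{prop}

\begin{proof}
Let $P$ be a projective module. Then $\Hom_\FF((P,n),-)$ is a filtered colimit of exact functors, so $(P,n)$ is projective. Every object is a quotient of such an object. Every object also embeds in one, since $(M,n)\simeq(\Gamma M,n+1)$ embeds in $(P_1(M),n+1)$.

We show that $(P,n)$ is injective. After applying a power of $\Gamma$, a monomorphism starting at $(P,n)$ is represented by a monomorphism $u\colon P\to Y$ of modules. The map $\Gamma P\to P_1(P)$ splits, because for $M=P$ all terms of \eqref{eq:gamma} are projective. The map $P_1(u)$ splits, because its cokernel is projective. Their composite factors through $\Gamma u$, so $\Gamma u$ splits. Thus $\FF$ is Frobenius.

The subcategories $\add\Gamma^jA$ of $\add A$ decrease, so they stabilize. Since $(A,n)\simeq(\Gamma^{j-n}A,j)$, the subcategory $\add(A,n)$ does not depend on $n$. Hence $(A,0)$ is a projective generator, and $\FF\simeq\fmod\End_\FF(A,0)$.

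By means of $\theta$, the assignment $(M,n)\mapsto M[2n]$ defines a functor $\FF\to\Dsg(A)$. It kills projectives and sends short exact sequences functorially to triangles. So it induces a triangle functor on $\underline\FF$; see \cite[Lemma~2.5]{Chen11a}. The morphism spaces of $\underline\FF$ are the colimits of the spaces $\sHom_A(\Gamma^{j-n}M,\Gamma^{j-n'}N)$. By Lemma~\ref{lem:sg}, the functor is fully faithful and dense.
\end{proof}

From now on we identify $\Dsg(A)$ with $\underline\FF$.

\section{Infinite paths and morphisms}
For the rest of the paper, $A=H/I$ is monomial. In this section we compute the morphism spaces of $\FF$ and of $\Dsg(A)$.

Let $Q^\infty$ be the set of infinite paths $w=a_1a_2\cdots$, and let $pQ^\infty$ be the set of those beginning with the path $p$. Put $\sigma w=a_2a_3\cdots$. The map $f=f_w\colon\N\to\N$ of the introduction is nondecreasing, and $i+2\leq f(i)\leq i+\ell$. Define a total preorder on $\N\times\Z$ by
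\[(i,n)\leq(j,n')\quad\Longleftrightarrow\quad f^{s+n}(i)\leq f^{s+n'}(j)\ \text{ for all large }s.\]
Let $\Lambda_w$ be the associated totally ordered set, $\pos i$ the class of $(i,0)$, and $\gamma$ the automorphism $(i,n)\mapsto(i,n+1)$. Then $\gamma\pos i=\pos{f(i)}$. A large power of $\gamma$ takes any finite chain of $\Lambda_w$ to a chain of elements $\pos i$ whose representatives $i$ are in the same order.

It follows that $x<\gamma x$, that $[x,\gamma x)$ has at most $\ell$ elements, and that the $\gamma$-orbit of $x$ is unbounded in both directions. Therefore $\Lambda_w\simeq\Z$, and $\gamma$ is a translation by a positive integer.

We recall the graph groupoid \cite{KPRR}. An element $g=(w',d,w)$ of $G$ consists of $w,w'\in Q^\infty$ and $d\in\Z$ such that $\sigma^iw=\sigma^{i+d}w'$ for all large $i$. We write $g\colon w\to w'$, and composition adds the integers $d$. For large $i$ we have $f_{w'}(i+d)=f_w(i)+d$. So there is a unique order isomorphism $g\colon\Lambda_w\to\Lambda_{w'}$ which commutes with $\gamma$ and sends $\pos i$ to $\pos{i+d}$ whenever $\sigma^iw=\sigma^{i+d}w'$.

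For paths $p$ and $q$ ending at the same vertex $v$, put
\[Z(q,p)=\{(qz,|q|-|p|,pz)\mid z\in e_vQ^\infty\}.\]
These sets form a basis of compact open sets for a Hausdorff topology on $G$. The \emph{convolution} of two functions is
\[(\psi*\varphi)(g)=\sum_{g=g''g'}\psi(g'')\varphi(g').\]
For functions on subsets of $G$, the sum runs over the $g'$ and $g''$ in their domains. If $O',O''\subseteq O$ are open in $G$, then $C(O')+C(O'')=C(O'\cup O'')$, and restriction identifies $C(O)/C(O')$ with $C(O\setminus O')$.

A \emph{monomial right ideal} is a right ideal $U$ of $H$ generated by finitely many paths. Let $\min U$ be the set of paths in $U$ with no proper initial segment in $U$. Then $U=\bigoplus_{p\in\min U}pH$ is projective. Let $Q^\infty_U$ be the disjoint union of the sets $pQ^\infty$ for $p\in\min U$, and put $\lambda_U(w)=|p|$ for $w\in pQ^\infty$. The right ideal $UI$ is again monomial, with
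\[Q^\infty_{UI}=Q^\infty_U\quad\text{and}\quad\lambda_{UI}(w)=f_w(\lambda_U(w)).\]

A \emph{monomial module} is a quotient $M=U/U'$ of monomial right ideals with $UI\subseteq U'\subseteq U$; the pair $(U,U')$ is part of the data. Its \emph{domain} is $Q^\infty_U=Q^\infty_{U'}$. For $w$ in the domain, put
\[x_M(w)=\pos{\lambda_U(w)}\quad\text{and}\quad y_M(w)=\pos{\lambda_{U'}(w)}.\]
Then $x_M\leq y_M\leq\gamma x_M$. The module $\Gamma M=UI/U'I$ is monomial, with $x_{\Gamma M}=\gamma x_M$ and $y_{\Gamma M}=\gamma y_M$. The regular module $H/I$ and the path modules $pH/(pH\cap I)$ are monomial. In a condition such as $x_N\leq gx_M$ on $g\colon w\to w'$, it is understood that $w$ and $w'$ lie in the domains of $M$ and $N$, and that the functions are evaluated there.

Let $p\in\min U$, and let $q$ be a path ending at the same vertex as $p$. Let $qp^*\colon U\to H$ send $ps$ to $qs$ and kill the other summands of $U$. These maps form a basis of $\Hom_H(U,H)$, and the corresponding sets $Z(q,p)$ are pairwise disjoint. Define a linear map
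\[\chi\colon\Hom_H(U,H)\to C(G),\qquad\chi(qp^*)=1_{Z(q,p)}.\]
Suppose that $U_1\subseteq U$ is monomial with $Q^\infty_{U_1}=Q^\infty_U$. The restriction of $qp^*$ to $U_1$ is the sum of the maps $(qs)(ps)^*$ with $ps\in\min U_1$, and $Z(q,p)$ is the disjoint union of the corresponding $Z(qs,ps)$. So $\chi$ is unchanged by restriction to $U_1$.

For monomial right ideals $U$ and $V$, put
\[O(V,U)=\{g\colon w\to w'\mid w\in Q^\infty_U,\ w'\in Q^\infty_V,\ \pos{\lambda_V(w')}\leq g\pos{\lambda_U(w)}\}.\]

\begin{lem}\label{lem:chi}
Let $U$ and $V$ be monomial right ideals.
\begin{enumerate}
\item The map $\chi$ identifies $\varinjlim_n\Hom_H(UI^n,H)$ with $C(G_U)$, where $G_U$ is the set of elements of $G$ with source in $Q^\infty_U$.
\item The set $O(V,U)$ is open. A map $\xi\colon UI^n\to H$ satisfies $\xi(UI^j)\subseteq VI^j$ for large $j$ if and only if $\chi(\xi)$ vanishes outside $O(V,U)$.
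\item We have $\chi(\eta\xi)=\chi(\eta)*\chi(\xi)$ for $\xi\colon U\to V$ and $\eta\colon V\to H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $Z(q,p)$ is empty. Then no infinite path starts at the end $v$ of $p$, so $e_vI^j=0$ for large $j$. Hence $qp^*$ vanishes in the colimit. Since the sets $Z(q,p)$ with $p\in\min UI^n$ are disjoint, this proves injectivity. The paths in $\min UI^n$ have length at least $2n$. So each basic open subset of $G_U$ is, for large $n$, a finite disjoint union of sets $Z(q,p)$ with $p\in\min UI^n$. This proves surjectivity.

(2) Let $O_j$ be the union of the $Z(q,p)$ with $p\in\min UI^j$ and $q\in VI^j$. An element $(w',d,w)$ lies in $O_j$ if and only if, for $i=f_w^j(\lambda_U(w))$, we have
\[\sigma^iw=\sigma^{i+d}w'\quad\text{and}\quad f_{w'}^j(\lambda_V(w'))\leq i+d.\]
So the open sets $O_j$ increase, and their union is $O(V,U)$. If $\xi(UI^j)\subseteq VI^j$, then $\chi(\xi)$ is supported in $O_j$. Conversely, suppose that $\chi(\xi)$ is supported in $O(V,U)$. By compactness it is supported in some $O_j$ with $j\geq n$. Each term $qp^*$ of $\xi|_{UI^j}$ then has $q\in VI^j$ or $Z(q,p)=\emptyset$. The terms of the second kind vanish after increasing $j$.

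(3) Take $\xi=qp^*$ and $\eta=q'p'^*$. If $q=p'r$, then both sides equal $1_{Z(q'r,p)}$. Otherwise the initial segment of $q$ in $\min V$ differs from $p'$, and both sides vanish.
\end{proof}

\begin{thm}\label{thm:hom}
Let $M$ and $N$ be monomial modules, and put
\begin{align*}
Z^+(N,M)&=\{g\in G\mid x_N\leq gx_M<y_N\leq gy_M\},\\
Z(N,M)&=\{g\in Z^+(N,M)\mid gy_M<\gamma x_N\}.
\end{align*}
These sets are locally closed, and $\chi$ induces isomorphisms
\[\Hom_\FF((M,0),(N,0))\simeq C(Z^+(N,M)),\qquad\Hom_{\Dsg(A)}(M,N)\simeq C(Z(N,M)).\]
Both take composition to convolution.
\end{thm}

\begin{proof}
Write $M=U/U'$ and $N=V/V'$. Consider the spaces
\begin{align*}
T_n&=\{\xi\in\Hom_H(UI^n,VI^n)\mid\xi(U'I^n)\subseteq V'I^n\},\\
T_n'&=\{\xi\in T_n\mid\xi(UI^n)\subseteq V'I^n\},\\
T_n''&=\{\xi\in T_n\mid\xi(U'I^n)\subseteq VI^{n+1}\}.
\end{align*}
Since $UI^n$ is projective over $H$, we have $\Hom_A(\Gamma^nM,\Gamma^nN)=T_n/T_n'$. The projective $A$-module $VI^n/VI^{n+1}$ maps onto $\Gamma^nN$, and the maps factoring through it are those induced by $T_n''$. Hence $\sHom_A(\Gamma^nM,\Gamma^nN)=T_n/(T_n'+T_n'')$. The functor $\Gamma$ acts by restricting $\xi$ to $UI^{n+1}$.

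By Lemma~\ref{lem:chi}, the colimits of $T_n$, $T_n'$ and $T_n''$ are $C(O)$, $C(O')$ and $C(O'')$, where
\[O=O(V,U)\cap O(V',U'),\qquad O'=O\cap O(V',U),\qquad O''=O\cap O(VI,U').\]
The set $O$ is defined by $x_N\leq gx_M$ and $y_N\leq gy_M$. Inside it, $O'$ is defined by $y_N\leq gx_M$, and $O''$ by $\gamma x_N\leq gy_M$. Thus $Z^+(N,M)=O\setminus O'$ and $Z(N,M)=O\setminus(O'\cup O'')$, which gives the two isomorphisms.

Before restriction to these subsets, composition is convolution by Lemma~\ref{lem:chi}(3). Consider a product $g''g'$ of elements of the sets $O$ for two composable Hom spaces. If one factor lies in its set $O'$, then so does the product, by transitivity of the order. The same holds for $O''$. So the convolution formula survives restriction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For $A=H/I$ we have $x_A=\pos0$ and $y_A=\gamma\pos0$. So Theorem~\ref{thm:hom} gives $\End_\FF(A,0)\simeq B$, and (1) follows from Proposition~\ref{prop:frob}. Statement (2) follows from \eqref{eq:path} and Theorem~\ref{thm:hom}.
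\end{proof}

\begin{exm}
Assume that $Q$ has no sinks. Then $L=C(G)$ is the Leavitt path algebra of $Q$, graded by the integer $d$; see \cite{CFST}. If $I=J^m$, then $f_w(i)=i+m$ and $\Lambda_w=\Z$, and $(w',d,w)$ acts by adding $d$. Hence $B=L_{\geq0}/L_{\geq m}$. For $m=2$, compare \cite{Chen11b,Smi}.
\end{exm}

\section{Nakayama subquotients}
In this section we compare $\Dsg(A)$ with the stable categories of selfinjective Nakayama algebras attached to the primitive cycles.

A \emph{monomial object} is an object $X=(M,n)$, where $M=U/U'$ is a monomial module. Its domain is that of $M$, and we put $x_X=\gamma^{-n}x_M$ and $y_X=\gamma^{-n}y_M$. These data do not change when $(M,n)$ is replaced by $(\Gamma M,n+1)$. So Theorem~\ref{thm:hom} holds for monomial objects. By \eqref{eq:path}, each object of $\Dsg(A)$ is a finite direct sum of monomial objects.

For $j\geq0$ we have
\[\Gamma^jM=\bigoplus_{p\in\min UI^j}M_p,\qquad M_p=pH/(pH\cap U'I^j).\]
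Each $M_p$ is monomial, and it is indecomposable or zero. We call the monomial objects $(M_p,n+j)$ the \emph{pieces} of $X$ of level $j$. Their direct sum is $X$, and each of them is a direct sum of pieces of level $j+1$. The piece $(M_p,n+j)$ has domain $pQ^\infty$, where its intervals agree with those of $X$. We say that it is a piece \emph{at} each point of $pQ^\infty$.

\begin{lem}\label{lem:germ}
Let $X$ and $Y$ be monomial objects. Suppose that $g\colon z\to z'$ satisfies $gx_X=x_Y$ and $gy_X=y_Y$. Then some piece of $X$ at $z$ is isomorphic to a piece of $Y$ at $z'$.
\end{lem}

\begin{proof}
Write $g=(z',d,z)$. After applying powers of $\Gamma$, we may assume that $X=(U/U',n)$ and $Y=(V/V',n)$, that
\[\lambda_V(z')=\lambda_U(z)+d,\qquad\lambda_{V'}(z')=\lambda_{U'}(z)+d,\]
and that $\sigma^iz=\sigma^{i+d}z'$ for $i=\lambda_U(z)$. Let $p\in\min UI$ and $q\in\min VI$ be the initial segments of $z$ and $z'$. Then $p=p_0r$ and $q=q_0r$ for the same path $r$, with $p_0\in\min U'$ and $q_0\in\min V'$. For a path $s$, both conditions $ps\in U'I$ and $qs\in V'I$ are equivalent to $rs\in I$. So the pieces given by $p$ and $q$ are isomorphic.
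\end{proof}

Let $\UU$ be a thick subcategory of $\Dsg(A)$. The \emph{$\UU$-support} $\supp_\UU X$ of a monomial object $X$ is the set of points $z$ of its domain such that no piece at $z$ lies in $\UU$. For a primitive cycle $c$, let $[c]$ be the set of infinite paths of the form $pccc\cdots$.

\begin{lem}\label{lem:supp}
Let $X=(M,n)$ be a monomial object.
\begin{enumerate}
\item A piece of $X$ lies in $\UU$ if and only if its domain does not meet $\supp_\UU X$.
\item The cardinality of $\supp_\UU X$ is $\lim_j\nu_j^\UU(M)\in\N\cup\{\infty\}$.
\item There is a finite set of primitive cycles $c$, independent of $X$, such that every finite $\UU$-support lies in the union of the sets $[c]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A piece outside $\UU$ has a summand of the next level outside $\UU$. Repeating this, we obtain an infinite path which lies in its domain and in $\supp_\UU X$. The converse is the definition.

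(2) The modules $\Gamma^jM$ and $\Omega^{2j}M$ agree up to projective summands. By (1), $\nu_{2j}^\UU(M)$ is therefore the number of sets $pQ^\infty$, $p\in\min UI^j$, which meet the support. For large $j$, these sets separate any given finitely many points.

(3) Let $z$ be a point of a finite support. For large $j$, the piece $M_p$ at $z$ has support $\{z\}$. Deleting the initial segment $p$ identifies $M_p$, together with its pieces, with a monomial module $e_vH/K$, where $e_vI\subseteq K$. This module has support $\{\sigma^{|p|}z\}$. There are only finitely many modules $e_vH/K$ of this form. So infinitely many shifts of $z$ lie in a finite set independent of $X$. In particular, two of them coincide, and $z$ is eventually periodic.
\end{proof}

Fix a primitive cycle $c$ and put $w=ccc\cdots$. The elements $w\to w$ of $G$ are the powers of $\rho=(w,|c|,w)$. Since $\rho\pos i=\pos{i+|c|}$, this element acts on $\Lambda_w$ as a translation by a positive integer. Let $A_c=A_{\Lambda_w}$ be the corresponding selfinjective Nakayama algebra. For each $z\in[c]$, choose $g_z\colon z\to w$ in $G$.

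\begin{prop}\label{prop:stalk}
There is a triangle functor $\Phi_c\colon\Dsg(A)\to\sMod A_c$ such that, for each monomial object $X$,
\[\Phi_cX=\bigoplus_zE[g_zx_X(z),g_zy_X(z)),\]
where $z$ runs over the points of $[c]$ in the domain of $X$. For $\varphi\in C(Z(Y,X))$, the component of $\Phi_c\varphi$ from the summand at $z$ to the summand at $z'$ is
\[\sum_{h\colon z\to z'}\varphi(h)\,\varepsilon_{g_{z'}hg_z^{-1}}.\]
\end{prop}

\begin{proof}
Let $W$ be the vector space whose basis consists of the elements $g=(w,d,z)$ of $G$. It is a left $H$-module: $p\cdot(w,d,z)=(w,d-|p|,pz)$ if $pz$ is a path, and this product is zero otherwise. This is a graded version of the modules in \cite{Chen15}. For $x\in\Lambda_w$, let $W_x$ be the submodule spanned by those $g$ with $g\pos0\leq x$.

For a fixed $g$, the sequence $g\pos i$ is nondecreasing and unbounded. So each basis element of $W_x$ is uniquely of the form $p\cdot g_0$ with $g_0\pos0\leq x<g_0\pos1$. Hence $W_x$ is the direct sum of the projective modules $Hg_0$. Moreover, for a monomial right ideal $U$, the space $UW_x$ has as a basis those $g=(w,d,z)$ with $z\in Q^\infty_U$ and $g\pos{\lambda_U(z)}\leq x$. In particular, $IW_{\gamma x}=W_x$.

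For $(M,n)\in\FF$, put
\[\Phi_c(M,n)_x=M\otimes_HW_{\gamma^nx}.\]
The inclusions among the $W_x$ and the isomorphisms $W_x\simeq W_{\rho x}$, $g\mapsto\rho g$, make this an $A_c$-module. Indeed, the maps from $x$ to $\gamma x$ vanish, since $MI=0$ and $W_x=IW_{\gamma x}$. By flatness we have $\Gamma M\otimes_HW_{\gamma x}\simeq M\otimes_HW_x$, naturally in $M$ and $x$. So we obtain an exact functor $\Phi_c\colon\FF\to\Mod A_c$.

For $M=U/U'$ we have $M\otimes_HW_x=UW_x/U'W_x$. Therefore, for $X=(M,n)$, each $g=(w,d,z)$ with $z$ in the domain of $X$ contributes the interval representation on $[gx_X,gy_X)$. The elements $g$ with source $z$ are the $\tau g_z$, where $\tau$ is a power of $\rho$. This gives the formula on objects. It shows that $\Phi_c$ preserves projectives, and so induces a triangle functor.

Finally, $qp^*$ sends a basis element $g$ with source $pz$ to $gh^{-1}$, where $h=(qz,|q|-|p|,pz)$. By linearity this gives the formula on morphisms. The elements $h$ outside $Z(Y,X)$ contribute maps which are stably zero.
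\end{proof}

We call the summands in Proposition~\ref{prop:stalk} the \emph{standard summands}. For an arbitrary object, we use this term after choosing a decomposition into monomial objects. Finitely generated modules are compact in $\sMod A_c$, and the indecomposable ones have local endomorphism rings. So every finitely generated indecomposable summand of $\Phi_cX$ is isomorphic to a standard summand.

\begin{lem}\label{lem:lift}
Write $\Phi_cX=E\oplus E_1$ and $\Phi_cY=E'\oplus E_1'$, where $E$ and $E'$ are sums of finitely many standard summands, and $E_1$ and $E_1'$ are the sums of the remaining ones. For each $b\colon E\to E'$ there is a morphism $\varphi\colon X\to Y$ with $\Phi_c\varphi=b\oplus b_1$ for some $b_1\colon E_1\to E_1'$.
\end{lem}

\begin{proof}
We may treat each matrix entry separately, so let $X$ and $Y$ be monomial. For $z,z'\in[c]$, the elements $h\colon z\to z'$ of $Z(Y,X)$ index the basis \eqref{eq:basis} of the maps between the corresponding standard summands. Let $S$ be the set of $h\in Z(Y,X)$ whose source indexes a summand of $E$, or whose target indexes a summand of $E'$. The required condition prescribes $\varphi$ on $S$, with finitely many nonzero values. Each set $Z(q,p)$ meets $S$ in a finite set. So each point of $S$ has a compact open neighbourhood in $Z(Y,X)$ containing no other point of $S$. Hence the prescribed function extends to an element of $C(Z(Y,X))$.
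\end{proof}

For a thick subcategory $\UU$ of $\Dsg(A)$, let $\UU_c\subseteq\smod A_c$ consist of the finite direct sums of finitely generated summands of objects $\Phi_cX$ with $X\in\UU$.

\begin{lem}\label{lem:local}
The subcategory $\UU_c$ is thick. For a monomial object $X$, the standard summand at $z$ lies in $\UU_c$ if and only if $z\notin\supp_\UU X$.
\end{lem}

\begin{proof}
Clearly $\UU_c$ is closed under shifts and summands. Let $b\colon E\to E'$ be a morphism in $\UU_c$. We may assume that $E$ and $E'$ are sums of standard summands of $\Phi_cX$ and $\Phi_cY$, with $X,Y\in\UU$. Take $\varphi$ as in Lemma~\ref{lem:lift}. The cone of $b$ is a summand of the image under $\Phi_c$ of the cone of $\varphi$, so it lies in $\UU_c$.

Every piece of $X$ at $z$ has the same standard summand at $z$ as $X$. So this summand lies in $\UU_c$ if $z\notin\supp_\UU X$. Conversely, suppose that it lies in $\UU_c$. If it is nonzero, it is isomorphic to a standard summand of a monomial object $Y\in\UU$, at some point $z'$. Then some $g\colon z\to z'$ matches the two intervals. If it is zero and $X=(U/U',n)$, the identity of $z$ matches the interval of $X$ with that of $Y=(U/U,n)$ or $Y=(U/UI,n)$, and these objects vanish in $\Dsg(A)$. In both cases Lemma~\ref{lem:germ} gives a piece of $X$ at $z$ which lies in $\UU$.
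\end{proof}

\begin{thm}\label{thm:sub}
The following are equivalent for thick subcategories $\UU\subseteq\VV$ of $\Dsg(A)$.
\begin{enumerate}
\item Every monomial object in $\VV$ has finite $\UU$-support.
\item $\VV/\UU$ is triangle equivalent to the stable module category of a selfinjective Nakayama algebra.
\item $\VV/\UU$ is Hom-finite.
\item $\VV/\UU$ is Krull--Schmidt.
\end{enumerate}
In this case $\VV_c=\UU_c$ for all but finitely many primitive cycles $c$, and the functors $\Phi_c$ induce a triangle equivalence $\VV/\UU\simeq\prod_c\VV_c/\UU_c$.
\end{thm}

\begin{proof}
Clearly (2) implies (3) and (4). By Lemma~\ref{lem:supp}, a monomial object with infinite $\UU$-support decomposes in $\VV/\UU$ into arbitrarily many nonzero summands. So (3) and (4) each imply (1). Assume (1). By Lemma~\ref{lem:nak}, it suffices to prove the last statement.

Passing to pieces, we see that each object of $\VV/\UU$ is a finite direct sum of monomial objects whose $\UU$-support is a single point. By Lemmas~\ref{lem:supp}(3) and~\ref{lem:local}, we have $\VV_c=\UU_c$ for almost all $c$.

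Let $\Loc\UU_c$ be the localizing subcategory of $\sMod A_c$ generated by $\UU_c$. The category $\sMod A_c$ is compactly generated, and its compact objects form $\smod A_c$. By \cite[Theorem~2.1]{Nee}, the functor $\VV_c/\UU_c\to\sMod A_c/\Loc\UU_c$ is therefore fully faithful. The functors $\Phi_c$ induce a triangle functor
\[\Phi\colon\VV/\UU\longrightarrow\prod_c\sMod A_c/\Loc\UU_c.\]
Let $X\in\VV$ be monomial with $\supp_\UU X=\{z\}$ and $z\in[c]$. By Lemma~\ref{lem:local}, all components of $\Phi X$ other than the $c$-th vanish. The $c$-th is isomorphic to the standard summand at $z$, which lies in $\VV_c$ but not in $\UU_c$. So $\Phi$ takes values in $\prod_c\VV_c/\UU_c$, and it kills no nonzero object.

An indecomposable object of $\VV_c$ outside $\UU_c$ is a standard summand of a monomial object of $\VV$, at a point $z$ of its $\UU$-support. It is the image of a piece with support $\{z\}$. So $\Phi$ is dense.

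We show that $\Phi$ is full. It suffices to consider monomial objects $X$ and $X'$ of $\VV$ with supports $\{z\}$ and $\{z'\}$ in the same set $[c]$. Let $E$ and $E'$ be their standard summands at $z$ and $z'$. A morphism $E\to E'$ in $\VV_c/\UU_c$ has the form $s^{-1}a$, where $a\colon E\to E''$ is a morphism in $\VV_c$ and $s$ belongs to a triangle
\[E_0\xrightarrow{\ b\ }E'\xrightarrow{\ s\ }E''\longrightarrow E_0[1],\qquad E_0\in\UU_c.\]
Choose $X_0\in\UU$ such that $E_0$ is a sum of standard summands of $\Phi_cX_0$. By Lemma~\ref{lem:lift}, there is $\varphi\colon X_0\to X'$ with $\Phi_c\varphi=b\oplus b_1$. Let $\tilde s\colon X'\to X''$ be the map to the cone of $\varphi$; it is invertible in $\VV/\UU$. There is a split monomorphism $\iota\colon E''\to\Phi_cX''$ such that $\iota s$ is the restriction of $\Phi_c\tilde s$ to $E'$. Since $E$ is compact, $\iota a$ factors through finitely many standard summands of $\Phi_cX''$. By Lemma~\ref{lem:lift} again, $\iota a$ is the restriction of $\Phi_c\psi$ to $E$ for some $\psi\colon X\to X''$. Then $\Phi(\tilde s^{-1}\psi)=s^{-1}a$.

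Finally, a full triangle functor which kills no nonzero object is faithful; we recall the argument from \cite{Ric}. Let $\Phi u=0$, and let $v$ follow $u$ in a triangle. Then $\Phi v$ is a split monomorphism, so $\Phi(v'v)$ is the identity for some $v'$. The cone of $v'v$ is killed by $\Phi$. Hence $v'v$ is invertible, and $vu=0$ gives $u=0$.
\end{proof}

It remains to check the finiteness condition for the filtration by complexity.

\begin{lem}\label{lem:cx}
Let $d\geq1$ and $\UU=\KK_{d-1}$. A path module $M$ lies in $\KK_d$ if and only if $\nu_n^\UU(M)$ is bounded. If $M\notin\KK_d$, then $b_n(M)\geq\delta n^d$ for some $\delta>0$ and all large $n$.
\end{lem}

\begin{proof}
We use induction on $d$. The last statement also holds for $d=0$, since a module of infinite projective dimension has $b_n\geq1$. So we may assume that path modules outside $\UU$ satisfy $b_n\geq\delta n^{d-1}$ for large $n$.

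Suppose that $\nu_n^\UU(M)$ is bounded; we may assume that $M\notin\UU$. At each step of the resolution of $M$, the summands outside $\UU$ produce a bounded number of path modules in $\UU$. Hence there is a constant $C_0$ such that
\[b_n(M)\leq C_0+C_0\sum_{j\leq n}\max_Lb_j(L),\]
where $L$ runs over the path modules in $\UU$. If $d=1$, these modules have finite projective dimension; if $d\geq2$, they satisfy $b_j(L)=O(j^{d-2})$. In both cases $b_n(M)=O(n^{d-1})$, so $M\in\KK_d$.

Suppose that $\nu_n^\UU(M)$ is unbounded, and take $L$, $L'$ and $r$ as in Lemma~\ref{lem:growth}. For large $n$ we have
\[b_{n+r}(L)=b_n(L)+b_n(L')\geq b_n(L)+\delta n^{d-1}.\]
So $b_n(L)$, and hence $b_n(M)$, is at least a positive multiple of $n^d$ for large $n$. In particular, $M\notin\KK_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Statement (1) is contained in Theorem~\ref{thm:sub}. The second syzygy of a monomial module in $\KK_d$ is a direct sum of path modules in $\KK_d$. So its $\KK_{d-1}$-support is finite by Lemmas~\ref{lem:cx} and~\ref{lem:supp}(2), and Theorem~\ref{thm:sub} gives (2).

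By \eqref{eq:path}, a thick subcategory is determined by the path modules which it contains. So the chain stabilizes at some $\KK_r$. Let $M$ be a path module outside $\KK_r=\KK_{r+1}$. By Lemma~\ref{lem:cx}, some syzygy of $M$ has at least two summands outside $\KK_r$, so $M$ is decomposable in $\Dsg(A)/\KK_r$. By \eqref{eq:path}, so is every nonzero object. The last assertion holds because the simple modules generate $\Dsg(A)$.
\end{proof}

\section{The resolution quivers and duality}
Let $c$ be a primitive cycle and $w=ccc\cdots$. We extend $f=f_w$ to $\Z$ by $f(i+|c|)=f(i)+|c|$. The resolution quiver of $c$ has vertex set $\Z/|c|\Z$ and arrows $i\to f(i)$. If $Q$ is the oriented cycle $c$, this is the resolution quiver of $A$ in the sense of \cite{Rin}. Denote by $c^\op$ the reversed cycle in the quiver of $A^\op$. The symmetry in the next lemma can also be deduced from \cite[Proposition~5.2]{Shen}; we give a direct proof.

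\begin{lem}\label{lem:res}
We have $A_c\simeq A_{t(c),m(c)}$. Moreover, $t(c^\op)=t(c)$ and $m(c^\op)=m(c)$.
\end{lem}

\begin{proof}
Let $Y\subseteq\Z$ be the preimage of the set of vertices lying on cycles. Then $f^n(\Z)=Y$ for large $n$, and $f$ restricts to an increasing bijection of $Y$. The map $y\mapsto\gamma^{-n}\pos{f^n(y)}$, for large $n$, is an order isomorphism $Y\simeq\Lambda_w$. It takes $f$ to $\gamma$ and addition of $|c|$ to $\rho$. So $\rho$ is the translation by $t(c)$, which proves the first statement. Since $\gamma^{t(c)}=\rho^{m(c)}$, we also obtain
\begin{equation}\label{eq:speed}
f^n(i)=i+n|c|\,m(c)/t(c)+O(1),
\end{equation}
uniformly in $i$ and $n$.

Extend $w$ periodically in both directions. Let $f_*(j)$ be the largest $i$ such that $a_{i+1}\cdots a_j\in I$. Up to reversing the order of $\Z$, this is the map attached to $c^\op$. We have $f(i)\leq j$ if and only if $i\leq f_*(j)$, and the same then holds for $f^n$ and $f_*^n$. It follows that
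\[f^nf_*^nf^n=f^n\quad\text{and}\quad f_*^nf^nf_*^n=f_*^n.\]
So the images of $f^n$ and $f_*^n$ are in bijection, compatibly with addition of $|c|$. For large $n$ this gives $t(c^\op)=t(c)$. Substituting \eqref{eq:speed} and its analogue for $f_*$ into $f^nf_*^nf^n=f^n$, we obtain $m(c^\op)/t(c^\op)=m(c)/t(c)$.
\end{proof}

The obstruction to a duality comes from the following observation.

\begin{lem}\label{lem:obs}
Let $A'$ be any finite-dimensional algebra. If $X\simeq X[-r]\oplus Y$ in $\Dsg(A')$ with $r\geq1$, then $Y=0$.
\end{lem}

\begin{proof}
After a shift, we may assume that $X$ and $Y$ are modules. Write $\nu_n$ for the number $\nu_n^\UU$ with $\UU=0$. By Lemma~\ref{lem:sg}, we have $\nu_n(X)=\nu_{n+r}(X)+\nu_n(Y)$ for large $n$. Since $\nu_n(X)$ is nondecreasing, $\nu_n(Y)=0$. So $Y$ has finite projective dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Take $\UU=0$ and $\VV=\Dsg(A)$ in Theorem~\ref{thm:sub}. By Lemma~\ref{lem:supp}(2), each of (1), (2) and (4) is equivalent to the boundedness of $\nu_n^\UU(M)$ for all path modules $M$. By Lemma~\ref{lem:cx}, this means that $\KK_1=\Dsg(A)$, which is (3).

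Assume these conditions. We claim that $\VV_c=\smod A_c$ for each $c$. Let $x<y<\gamma x$ in $\Lambda_w$. For large $n$ we have $\gamma^nx=\pos i$ and $\gamma^ny=\pos j$ with $i<j<f(i)$. Let $p$ and $p'$ be the initial segments of $w$ of lengths $i$ and $j$. The monomial object $(pH/(p'H+pI),n)$ has $E[x,y)$ as its standard summand at $w$, which proves the claim. The category $\smod A_c$ is nonzero exactly when $m(c)\geq2$. So the product formula follows from Theorem~\ref{thm:sub} and Lemma~\ref{lem:res}.

The $n$-th Betti number of $A/\operatorname{rad}A$ is $\dim\Tor_n^A(A/\operatorname{rad}A,A/\operatorname{rad}A)$ on either side. So $A^\op$ also satisfies (3). By Lemma~\ref{lem:res}, the product formulas for $A$ and $A^\op$ have the same factors. Each $A_{t,m}$ is selfinjective and isomorphic to its opposite, so the usual duality $\Hom_k(-,k)$ gives a triangle duality of $\smod A_{t,m}$ with itself. This proves (5).

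Conversely, suppose that (1) fails. By Lemma~\ref{lem:growth}, there are objects with $L[-r]\simeq L\oplus L'$ in $\Dsg(A)$, where $r\geq1$ and $L'\neq0$. A triangle duality would give $X[r]\simeq X\oplus Y$ in $\Dsg(A^\op)$ with $Y\neq0$. Applying $[-r]$, we contradict Lemma~\ref{lem:obs}.
\end{proof}

We deduce a classification up to singular equivalence. For almost gentle algebras, such a classification is given in \cite{CX}.

\begin{cor}
Let $A$ and $A'$ be monomial algebras with Hom-finite singularity categories. Then $\Dsg(A)$ and $\Dsg(A')$ are triangle equivalent if and only if $A$ and $A'$ have the same multiset of pairs $(t(c),m(c))$ with $m(c)\geq2$.
\end{cor}

\begin{proof}
For $m\geq2$, the Auslander--Reiten quiver of $\smod A_{t,m}$ is a truncated tube of rank $t$ and height $m-1$, which is connected as a translation quiver. So the pairs are recovered from the product in Theorem~\ref{thm3}.
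\end{proof}

\begin{exm}\label{exm:shen}
Let $Q$ be an oriented cycle $c$, so that $A$ is a Nakayama algebra and $Q^\infty=[c]$ is finite. The module $\Phi_c(A,0)=\bigoplus_zE[g_z\pos0,\gamma g_z\pos0)$ is a finitely generated projective generator for $A_c$. Its endomorphism algebra has a basis of maps $\varepsilon_\tau$ indexed by $Z^+(A,A)$, and so it is isomorphic to $B$. Hence $\FF\simeq\fmod A_{t(c),m(c)}$. When $A$ has infinite global dimension, $A_{t(c),m(c)}$ is the algebra of \cite[Proposition~3.7]{Shen}.

Shen realizes this category as a wide subcategory of $\fmod A$ closed under projective covers. This is not possible for all monomial algebras. Let $Q$ have a loop $a$ at $1$ and an arrow $1\to2$, and let $I=J^2$. Such a subcategory containing a module of infinite projective dimension contains $e_1A$. So it contains the kernel $S_1\oplus S_2$ of left multiplication by $a$, and it equals $\fmod A$, which is not Frobenius.
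\end{exm}

The last example shows that the layers of Theorem~\ref{thm2} may come from different Nakayama algebras, and that their order may change on passing to the opposite algebra.

\begin{exm}
Let $Q$ have a loop $a$ at $1$, an arrow $b\colon1\to2$ and a loop $c$ at $2$, and let $I=(a^3,ab,bc,c^2)$. The primitive cycles are $a$ and $c$, with $A_a=k[T]/(T^3)$ and $A_c=k[T]/(T^2)$. The nonprojective path modules are $S_1$, $S_2$ and $aA$, and
\[\Omega S_1\simeq aA\oplus S_2,\qquad\Omega(aA)\simeq S_1\oplus S_2,\qquad\Omega S_2\simeq S_2.\]
Hence $\KK_1=\add S_2$ and $\KK_2=\Dsg(A)$. Theorem~\ref{thm:sub} gives
\[\KK_1\simeq\smod k[T]/(T^2)\quad\text{and}\quad\KK_2/\KK_1\simeq\smod k[T]/(T^3).\]
For $A^\op$ the two layers are interchanged. By Theorem~\ref{thm3}, the categories $\Dsg(A)$ and $\Dsg(A^\op)$ are neither Hom-finite nor dual to each other.
\end{exm}

\end{document}
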